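\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tilZ}{\widetilde{\mathbb Z}}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\coalg}{\mathsf{coAlg}^{h}_{K}}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\can}{Can}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\colim}{colim}

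\title[Coalgebras beyond simple connectivity]{Coalgebras over simplicial comonads beyond simple connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, with no connectivity hypothesis, the homotopy coalgebras over the comonads arising from integral chains, iterated suspension and stabilization. In every case they form the same $\infty$-category, that of towers of nilpotent spaces with pro-constant homology. The strict coalgebras, with the model structures of Hess and K\k{e}dziorek, model the $H\Z$-local spaces. We show that a homotopy coalgebra need not come from a strict one, even if it is connected and has finitely generated homology. Our counterexample has dimension three, and we prove that this dimension is minimal. Without finite generation there is a counterexample of dimension two.
\end{abstract}

\maketitle
\tableofcontents

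\section{Introduction}

Consider a Quillen pair
$$L:\mathsf{sSet}_*\rightleftarrows \mathsf M:R$$
with associated comonad $K=LR$. Since $LX$ is a $K$-coalgebra for every pointed space $X$, one can ask how much of $X$ this coalgebra remembers, and which coalgebras arise in this way. Hess and K\k{e}dziorek \cite{HK} studied these questions for the left adjoints
$$\tilZ,\qquad \Sigma^r\ \ (r\geq1),\qquad \Sigma^\infty,$$
with values in simplicial abelian groups, pointed simplicial sets and symmetric spectra. They gave the strict $K$-coalgebras a left-induced model structure and proved that the derived unit of the comparison adjunction is a weak equivalence at $1$-connected spaces. If one derives $L\dashv R$ before forming coalgebras, one obtains instead an $\infty$-category of \emph{homotopy coalgebras} and a comparison adjunction
$$\can:\sS\rightleftarrows\coalg:V,$$
where $\sS$ is the $\infty$-category of pointed spaces. By work of Blomquist and Harper \cite{BH1,BH2,BH3}, it restricts to an equivalence between $1$-connected spaces and correspondingly connected coalgebras, as Lawson had conjectured for $\Sigma^r$. Outside this range $\can$ is not fully faithful, even on $H\Z$-local spaces, because Bousfield--Kan completion can change homology. Two problems remain: to describe all homotopy coalgebras, and to decide whether each of them can be \emph{rigidified}, i.e., comes from a strict coalgebra or, equivalently, from a space.

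In this article we solve both problems. We prove that, for each of the three left adjoints, the whole of $\coalg$ is equivalent to the $\infty$-category of towers of truncated nilpotent spaces whose sets of components and homology groups are pro-constant (Theorem \ref{thm:class}). In particular it does not depend on $L$. We then show that rigidification fails, and determine the first dimension in which it does. Grade homology so that $\can X$ has the reduced homology of $X$, and let $C$ be a homotopy coalgebra with $H_0(C)=0$.
\begin{itemize}
\item If $H_1(C)$ is finitely generated, then the counit $\can VC\to C$ is bijective on $H_1$ and surjective on $H_2$. If moreover $C$ has dimension at most two, then it can be rigidified (Theorem \ref{thm:dim2}).
\item There is such a $C$, with homology $\Z^4,\Z^4,\Z$ in degrees $1,2,3$ and zero otherwise, for which the counit is not surjective on $H_3$. It cannot be rigidified (Theorem \ref{thm:dim3}).
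\item If $H_1(C)$ is allowed to be infinitely generated, then surjectivity and rigidification already fail in dimension two (Theorem \ref{thm:infinite}).
\end{itemize}
Along the way we record the optimal form of the theorems of \cite{HK} on the strict derived unit: it is a weak equivalence exactly at the $H\Z$-local spaces. This elementary observation also corrects one statement of \cite{HK} (Remark \ref{rem:correction}).

We prove the classification first and use it afterwards to study rigidification. Appendix \ref{app:coalg} collects the formal properties of homotopy coalgebras, and Appendix \ref{app:tech} the results on cubes, towers and completion that we cite.

The $1$-connected comparison for $\Sigma^\infty$ also appears in \cite{Heuts}, and there is a version for cogroups in \cite{FK}. For $E_\infty$-coalgebras over a separably closed field of characteristic $p$, Bachmann and Burklund \cite{BB} prove full faithfulness on nilpotent $p$-complete spaces and identify the image of the simply connected ones. Their argument builds a tower of spaces under a given coalgebra, as does Proposition \ref{prop:tower}. Representing homology types by nilpotent towers goes back to Bousfield and Kan \cite{BK} and Dror \cite{Dror}, and the study of the completions defined by suspension to \cite{B87,Carlsson}. Proposition \ref{prop:exact} is a relative of the principal fibration lemma of \cite{BK} (see also \cite{BEM}), and we prove it with cubical estimates of the kind used in \cite{Dundas,BH1,BH2}. The idea of detecting homology of completions by the rank of a power series, using lamplighter groups, is due to Ivanov and Mikhailov \cite{IM}, who work in degree two.

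\section{Three comonads with the same homotopy coalgebras}

In this section we show that a homotopy coalgebra is the same thing as a tower of nilpotent spaces with pro-constant homology. The three left adjoints are treated together.

\subsection{Homology and components}

\begin{notation}
From now on $L:\sS\rightleftarrows\sD:R$ is the derived form of one of the three adjunctions, where $\sD$ is the derived $\infty$-category $\sD(\Z)$, or $\sS$, or the $\infty$-category of spectra. A \emph{coalgebra} is a homotopy coalgebra unless it is called strict, and we usually omit the forgetful functor $U$. Every coalgebra $C$ is a retract of $LRC$ and so is connective, which for $L=\Sigma^r$ means $(r-1)$-connected. It is therefore harmless to have enlarged simplicial abelian groups to $\sD(\Z)$. Homology of spaces is reduced and integral.

Let $\Ch:\sD\to\sD(\Z)$ be, respectively, the identity, reduced chains shifted down by $r$, or $\Z\otimes-$. It preserves colimits, and $\Ch LX$ is the reduced chain complex of $X$. Put $H_j(C)=H_j(\Ch C)$. We call $C$ \emph{connected} if $H_0(C)=0$, and \emph{of dimension at most $d$} if $H_d(C)$ is free and $H_j(C)=0$ for $j>d$.
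\end{notation}

Each $K(A,m)$ with $m\geq0$ is of the form $RE$ for an Eilenberg--MacLane object $E$ of $\sD$. Since $\can RE$ is cofree on $E$,
\begin{equation}\label{eq:EM}
\Map(C,\can K(A,m))\simeq\Map_{\sD(\Z)}(\Ch C,A[m]).
\end{equation}

\begin{lem}\label{lem:components}
For every coalgebra $C$ there is a natural pointed subset $S(C)\subset\pi_0RC$ such that the split injection $H_j(C)\to H_j(KC)=H_j(RC)$ induced by the coaction gives natural identifications
$$H_0(C)=\tilZ S(C),\qquad H_j(C)=\bigoplus_{\alpha\in S(C)}H_j(C)_\alpha\quad(j\geq1),$$
where $H_j(C)_\alpha$ is a direct summand of the homology of the component $(RC)_\alpha$. If $C=\can X$, then $S(C)=\pi_0X$ and $H_j(C)_\alpha=H_j(X_\alpha)$.
\end{lem}

\begin{proof}
Let $\rho:C\to KC$ be the coaction. The maps $d^0=\eta_{RC}$ and $d^1=R\rho$ from $RC$ to $RKC$ have the common retraction $R\epsilon$. Together with $\rho$, the maps $Ld^0$ and $Ld^1$ form a split equalizer
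\begin{equation}\label{eq:fork}
C\longrightarrow LRC\rightrightarrows LRKC
\end{equation}
in the homotopy category of $\sD$, which every functor on that category preserves. Let $S(C)$ be the equalizer of $d^0$ and $d^1$ on $\pi_0$. Because of the common retraction, $d^0\alpha=d^1\beta$ holds only if $\alpha=\beta\in S(C)$, and $d^0,d^1$ are injective on $\pi_0$ and on homology. Hence a class in $H_j(RC)$ is equalized if and only if it is supported on $S(C)$ and each of its components is equalized. This gives the identifications. Each $H_j(C)_\alpha$ is a summand of $H_j(RC)$, hence of $H_j((RC)_\alpha)$.

If $C=\can X$, then $\rho=L\eta_X$. The map $\eta_X$ sends $\pi_0X$ into $S(C)$, and it does so bijectively because $\tilZ\pi_0X=H_0(C)=\tilZ S(C)$. It also sends $H_j(X_\alpha)$ into $H_j(C)_\alpha$, and the last claim follows.
\end{proof}

When $L=\Sigma$, coalgebras need not be simply connected. We then use the natural isomorphisms
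\begin{equation}\label{eq:cover}
\pi_1\Sigma X\cong\langle\pi_0X\rangle,\qquad H_j(\widetilde{\Sigma X})\cong\Z[\pi_1\Sigma X]\otimes H_{j-1}(X)\quad(j\geq2),
\end{equation}
where $\langle S\rangle$ is the free group on a pointed set $S$ and the tilde denotes the universal cover. The second follows from the Mayer--Vietoris sequence, since $\widetilde{\Sigma X}$ is the homotopy pushout of $\pi\leftarrow\pi\times X\to\pi$ for $\pi=\pi_1\Sigma X$.

\begin{lem}\label{lem:whitehead}
A map of coalgebras that is an isomorphism on homology is an equivalence.
\end{lem}

\begin{proof}
Unless $L=\Sigma$, this is the Whitehead theorem for connective spectra or simply connected spaces. If $L=\Sigma$, apply \eqref{eq:cover} to the split equalizer \eqref{eq:fork}. A reduced word is equalized by two injections of bases only if each of its letters is, so $\pi_1C\cong\langle S(C)\rangle$. Moreover, for $j\geq 2$ the $j$th homology group of the space $\widetilde C$ is $\Z[\pi_1C]\otimes H_{j-1}(C)$. Both isomorphisms are natural for coalgebra maps. A homology isomorphism is bijective on $S(-)$ by Lemma \ref{lem:components}. It is therefore an isomorphism on $\pi_1$ and on the homology of universal covers.
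\end{proof}

\subsection{Principal fibrations}

\begin{defn}
Let $\Nil\subset\sS$ be the full subcategory of spaces $X$ for which there is an integer $k$ such that, at every base point, $\pi_jX=0$ for $j>k$ and $\pi_1X$ acts nilpotently of class at most $k$ on $\pi_jX$ for all $j\geq1$.
\end{defn}

\begin{lem}\label{lem:nil}
$\Nil$ is the smallest class of pointed spaces that contains the discrete ones and is closed under retracts and under taking fibers of maps to $K(A,m)$ with $m\geq2$.
\end{lem}

\begin{proof}
$\Nil$ has these closure properties by the long exact homotopy sequence. Conversely, refine the Postnikov towers of the components of a space in $\Nil$ into principal fibrations. This builds the space from its set of components in finitely many steps $X'\to X$, where $X'_\alpha$ is the fiber of a map $X_\alpha\to K(A_\alpha,m)$ and $m\geq2$ depends only on the step. Put $A=\bigoplus A_\alpha$. The fiber of the resulting map $X\to K(A,m)$ is $\coprod X'_\alpha\times K(A/A_\alpha,m-1)$, which retracts onto $X'$.
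\end{proof}

Let $X\to B$ be a pointed map with fiber $X'$. For a finite ordered set $I$, let $G(I)$ be the set of order-preserving maps $I\to\{0<1\}$, and put
$$\cX(I)=B^{G(I)}\times_{B\times B}(X\times *),$$
using evaluation at the two constant maps. This is the coaugmented cobar construction, with $\cX(\emptyset)=X'$ and $\cX([n])=X\times B^n$.

\begin{lem}\label{lem:cobar}
If $B$ is simply connected, then $\can X'\simeq\Tot\can(X\times B^\bullet)$ in $\coalg$.
\end{lem}

\begin{proof}
Call a cube of spaces \emph{uniform} if each face of dimension $d\geq1$ is $d$-cartesian. Restricting $\cX$ to the subsets of $[s]$ gives an $(s+1)$-cube. The set $G(I)$ is obtained from the ordered set $G([s])$ by identifying the $i$th pair of neighbors for each $i\notin I$. These identifications collapse distinct edges of a linear graph, so the cube is strongly cartesian. Its edges are base changes of the diagonal of $B$, hence $1$-connected. The cube is therefore uniform.

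By Theorem \ref{thm:BM}(2), the $d$-dimensional faces of any uniform cube are $(2d-1)$-cocartesian. If $\sD$ is stable, then $L$ takes them to $d$-cartesian cubes. If $L=\Sigma^r$, it takes them to $(2d-1+r)$-cocartesian cubes, and these are $(d+r)$-cartesian by Theorem \ref{thm:BM}(1). In either case $L$ takes these faces to $d$-cartesian cubes, and $RL$ preserves uniform cubes.

As $K^nL=L(RL)^n$, the map $K^nLX'\to\Tot_sK^nL(X\times B^\bullet)$ is $(s+1)$-connected for all $n$ and $s$. Thus $K^nLX'\simeq\Tot K^nL(X\times B^\bullet)$ for all $n$. Now apply Lemma \ref{lem:limits} and the conservativity of $U$.
\end{proof}

\begin{prop}\label{prop:exact}
Let $C$ be a coalgebra, put $h(X)=\Map(C,\can X)$, and let $X\in\Nil$.
\begin{enumerate}
\item $h(X\times RE)\simeq h(X)\times h(RE)$ for all $E\in\sD$.
\item If $X'$ is the fiber of a map $X\to K(A,m)$ with $m\geq2$, then $h(X')$ is the fiber of $h(X)\to h(K(A,m))$.
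\end{enumerate}
\end{prop}

\begin{proof}
Since $h(RE)=\Map_\sD(C,E)$, property (1) holds for all spaces of the form $RE'$. It passes to retracts, so it holds for a discrete pointed set $S$, which is a retract of $K(\tilZ S,0)$.

Suppose that (1) holds for $X$, and put $B=K(A,m)$. Then $h(X\times B^\bullet)$ is the cobar construction of $h(X)\to h(B)$, whose totalization is the fiber. So (2) holds for $X$ by Lemma \ref{lem:cobar}. Since $X\times RE$ also satisfies (1), we can apply this to the composite $X\times RE\to X\to B$, and we find $h(X'\times RE)\simeq h(X')\times h(RE)$. Thus (1) holds for $X'$, and Lemma \ref{lem:nil} completes the proof.
\end{proof}

\subsection{The classification theorem}

\begin{defn}
Let $\Tow\subset\mathrm{Pro}(\Nil)$ be the full subcategory of towers $Z=(Z_0\leftarrow Z_1\leftarrow\cdots)$ such that $\{\pi_0Z_n\}$ and all $\{H_j(Z_n)\}$ are pro-constant. Thus $\Map(Z,Z')=\lim_m\colim_n\Map(Z_n,Z'_m)$.
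\end{defn}

\begin{lem}\label{lem:Phi}
For $Z\in\Tow$, the limit $\Phi Z=\lim_n\can Z_n$ exists in $\coalg$, and $H_j(\Phi Z)\to\{H_j(Z_n)\}$ is a pro-isomorphism for all $j$.
\end{lem}

\begin{proof}
The homotopy groups of $\{LZ_n\}$ are pro-constant by Lemma \ref{lem:pro}(2). When $L=\Sigma$, we apply that lemma to the universal covers and use \eqref{eq:cover}. Let $Y=\lim LZ_n$. By Lemma \ref{lem:pro}(1), $Y\to\{LZ_n\}$ is a pro-isomorphism on each Postnikov section. The functor $K$ preserves the connectivity of maps, so each of the functors $\pi_jK^i$ and $H_j$ factors through a Postnikov section. Hence $K^iY\to\{K^iLZ_n\}$ is a pro-isomorphism on homotopy groups, and $K^iY\simeq\lim_nK^iLZ_n$ for all $i$. By Lemma \ref{lem:limits}, $\Phi Z$ exists and has underlying object $Y$. The claim about homology follows as well.
\end{proof}

\begin{prop}\label{prop:ff}
For $X\in\Nil$, $W\in\sS$ and $Z\in\Tow$, the natural maps
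$$\Map(W,X)\to\Map(\can W,\can X),\qquad\colim_n\Map(Z_n,X)\to\Map(\Phi Z,\can X)$$
are equivalences.
\end{prop}

\begin{proof}
For $X=K(A,m)$ this follows from \eqref{eq:EM}, Lemma \ref{lem:Phi} and the universal coefficient theorem. The property passes to retracts, so it holds for discrete $X$. It passes to fibers of maps to $K(A,m)$, $m\geq2$, by Proposition \ref{prop:exact}(2). Now use Lemma \ref{lem:nil}.
\end{proof}

\begin{prop}\label{prop:tower}
For every coalgebra $C$ there are $Z\in\Tow$ and an equivalence $C\to\Phi Z$ such that each $C\to\can Z_n$ is an isomorphism on $H_0$ and $H_1$. If $C$ is connected, we can arrange that $Z_0=K(H_1(C),1)$ and that each $Z_{n+1}$ is the fiber of a map from $Z_n$ to some $K(A,m)$ with $m\geq2$.
\end{prop}

\begin{proof}
Call a map $\xi:C\to\can X$ \emph{admissible} if $X\in\Nil$ and $\xi$ is an isomorphism on $H_0$ and $H_1$. Put $Z_0=\coprod_{\alpha\in S(C)}K(H_1(C)_\alpha,1)$. Define $RC\to Z_0$ on the component $\alpha\in S(C)$ by a retraction $H_1((RC)_\alpha)\to H_1(C)_\alpha$, and send the other components to the base point. By Lemma \ref{lem:components}, the composite $C\to\can RC\to\can Z_0$ is admissible.

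Given an admissible $\xi$ and $m\geq2$, we describe two ways of lifting $\xi$ along a map $X'\to X$ to another admissible map.

\smallskip
\noindent(a$_m$) Let $X'=X\times K(H_m(C),m)$, the fiber of the constant map to $K(H_m(C),m+1)$. Choose a map $\Ch C\to H_m(C)[m]$ inducing the identity on $H_m$. By \eqref{eq:EM} and Proposition \ref{prop:exact}(1), it determines a lift of $\xi$. This lift is injective on $H_m$.

\smallskip
\noindent(b$_m$) Let $Q$ be the cofiber of $\Ch\xi$, put $A=H_m(Q)$, and choose a map $Q\to A[m]$ inducing the identity on $H_m$. It determines a map $k:X\to K(A,m)$ whose class pulls back to zero on $C$. By Proposition \ref{prop:exact}(2), $\xi$ lifts to the fiber $X'$ of $k$. The composite $H_m(X')\to H_m(X)\to A$ vanishes, so
\begin{equation}\label{eq:image}
\operatorname{im}\big(H_m(X')\to H_m(X)\big)\subset\operatorname{im}\big(H_m(C)\to H_m(X)\big).
\end{equation}
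If $m\geq3$, the lift is admissible. If $m=2$, then $A$ is the cokernel of $H_2(\xi)$, so Lemma \ref{lem:components} gives $A=\bigoplus A_\alpha$, where $A_\alpha$ is the image of $H_2(X_\alpha)$. In this case we replace $X'$ by the disjoint union of the fibers of the composites $X_\alpha\to K(A,2)\to K(A_\alpha,2)$, which changes nothing if $X$ is connected. The old space maps to the new one over $X$, so $\xi$ still lifts, and \eqref{eq:image} still holds. The exact sequence
$$H_2(X_\alpha)\twoheadrightarrow A_\alpha\to H_1(X'_\alpha)\to H_1(X_\alpha)\to0$$
shows that the lift is now admissible.

\smallskip
Starting from $Z_0$, perform a sequence of steps in which each (a$_m$) occurs at least once and each (b$_m$) infinitely often. We obtain a tower $Z$ and compatible admissible maps $C\to\can Z_n$. The map $H_m(C)\to H_m(Z_n)$ is injective for large $n$, so by \eqref{eq:image} the map $H_m(C)\to\{H_m(Z_n)\}$ is a pro-isomorphism. Hence $Z\in\Tow$, and $C\to\Phi Z$ is an equivalence by Lemmas \ref{lem:Phi} and \ref{lem:whitehead}.
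\end{proof}

\begin{thm}\label{thm:class}
Let $L$ be $\tilZ$, $\Sigma^\infty$, or $\Sigma^r$ with $r\geq1$. The functor
$$\Phi:\Tow\longrightarrow\coalg$$
is an equivalence of $\infty$-categories. Under it, $\can X$ corresponds to the pro-object that corepresents $\Map(X,-)$ on $\Nil$, and $V$ corresponds to $Z\mapsto\lim Z_n$. In particular, the adjunction $\can\dashv V$ does not depend on $L$, up to equivalence.
\end{thm}

\begin{proof}
By Proposition \ref{prop:ff},
$$\Map(\Phi Z,\Phi Z')\simeq\lim_m\Map(\Phi Z,\can Z'_m)\simeq\lim_m\colim_n\Map(Z_n,Z'_m),$$
so $\Phi$ is fully faithful. It is essentially surjective by Proposition \ref{prop:tower}. Finally, for $X'\in\Nil$ and $Z\in\Tow$, Proposition \ref{prop:ff} gives natural equivalences $\Map(\Phi^{-1}\can X,X')\simeq\Map(X,X')$ and $\Map(\can X,\Phi Z)\simeq\Map(X,\lim Z_n)$.
\end{proof}

The $1$-connected comparison theorems are a special case.

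\begin{cor}\label{cor:unit}
For each $L$, the unit $X\to V\can X$ is the Bousfield--Kan completion $X\to\Z_\infty X$. The functor $\can$ is an equivalence from connected nilpotent spaces to the connected coalgebras whose towers have pro-constant homotopy groups. These include all coalgebras with $H_0=H_1=0$.
\end{cor}

\begin{proof}
For $L=\tilZ$, the space $V\can X=\Tot(RL)^{\bullet+1}X$ is $\Z_\infty X$ by definition, and the unit is independent of $L$. A connected nilpotent space $X$ has its Postnikov tower in $\Tow$. This tower corresponds to $\can X$ and has limit $X$.

Conversely, suppose that a tower $Z$ of connected spaces in $\Nil$ has pro-constant homotopy groups. Then $X=\lim Z_n$ is nilpotent, since $\pi_jX$ embeds in $\pi_jZ_n$ for large $n$, and $\can X\to\Phi Z$ is a homology isomorphism by Lemma \ref{lem:pro}(1). If $H_0(C)=H_1(C)=0$, then the spaces of Proposition \ref{prop:tower} are simply connected, and Lemma \ref{lem:pro}(2) applies.
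\end{proof}

\section{Strict coalgebras and rigidification}

In this section we identify the homotopy theory of strict coalgebras and compare it with $\coalg$. We prove rigidification in dimension two under a finiteness hypothesis, and then show that neither the bound on the dimension nor the finiteness hypothesis can be dropped.

\subsection{The left-induced model structures}

By \cite[Section 2]{HK}, the strict comparison functor is an equivalence of ordinary categories from $\mathsf{sSet}_*$ to strict $K$-coalgebras. By \cite[Section 3]{HK}, the latter have a model structure whose cofibrations and weak equivalences are created by the forgetful functor. The next result is an easy consequence and is probably known to experts.

\begin{prop}\label{prop:strict}
For each $L$, the strict comparison functor identifies this model structure with Bousfield's $H\Z$-local model structure on $\mathsf{sSet}_*$. The strict derived unit at $X$ is thus the $H\Z$-localization of $X$. It is a weak equivalence if and only if $X$ is $H\Z$-local, and it agrees with $X\to\Z_\infty X$ if and only if $X$ is $\Z$-good.
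\end{prop}

\begin{proof}
Each $L$ takes monomorphisms to cofibrations. Conversely, cofibrations in the target are monomorphisms, and $L$ reflects monomorphisms. By Lemma \ref{lem:whitehead}, $Lf$ is a weak equivalence if and only if $f$ is a homology isomorphism. These are the cofibrations and weak equivalences of Bousfield's model structure \cite{B75}. The strict derived unit is a fibrant replacement in that structure. Finally, $\Z_\infty X$ is $H\Z$-local, so it is the localization of $X$ exactly when $X\to\Z_\infty X$ is a homology isomorphism, which is the definition of $\Z$-good.
\end{proof}

\begin{rem}\label{rem:correction}
In \cite[Section 3.2.2]{HK} the strict derived unit is identified with the Bousfield--Kan completion for all $X$. This requires $X$ to be $\Z$-good, and it fails for $S^1\vee S^1$ by Theorem \ref{thm:free}. The extra codegeneracy used there exists only on underlying objects, and the forgetful functor need not preserve the totalization. Bousfield--Kan completion is instead the unit for homotopy coalgebras (Corollary \ref{cor:unit}).
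\end{rem}

Since every strict coalgebra comes from a space, a coalgebra $C$ can be rigidified if and only if $C\simeq\can X$ for some $X$. In that case the counit $\can VC\to C$ has a section, so it is surjective on homology.

\subsection{Rigidification in dimension two}

Let $C$ be connected with $H_1(C)$ finitely generated. Let $Z$ be the tower of Proposition \ref{prop:tower}, modeled by principal bundles, and put $Y=\lim Z_n=VC$. The maps $\pi_1Z_{n+1}\to\pi_1Z_n$ are onto, so $Y$ is connected and $H_1(Y)\to H_1(C)$ is onto. For a loop $\gamma:S^1\to Y$, write $H_2(C,\gamma)$ and $H_2(Z_n,\gamma)$ for the homology of the cofibers of $\can S^1\to C$ and $S^1\to Z_n$.

\begin{lem}\label{lem:surface}
Let $e\in H_2(C,\gamma)$ have boundary $[S^1]$, and let $e_n$ be its image in $H_2(Z_n,\gamma)$. Then $\gamma$ extends to a map $M\to Y$, where $M$ is a compact oriented surface with boundary $S^1$, such that $[M]$ maps to $e_n$ for every $n$.
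\end{lem}

\begin{proof}
The loop $\gamma$ bounds a surface in $Z_0$, and every class in $H_2(Z_0)$ is carried by a closed surface. So some map $M\to Z_0$ extends $\gamma$ and represents $e_0$. Add finitely many handles, each mapped through a circle, so that $H_1(M)\to H_1(Z_0)$ is onto. Every lift to $Z_n$ is then onto on $H_1$ as well.

It suffices to lift a map $M\to X=Z_n$ representing $e_n$, relative to $\partial M$, to a map $M\to X'=Z_{n+1}$ representing $e_{n+1}$. Here $X'\to X$ is a principal bundle with group $G=K(A,m-1)$ and action $\mu:X'\times G\to X'$. The obstruction to lifting lies in $H^m(M,\partial M;A)$, which is zero unless $m=2$. For $m=2$ it is the value of the $k$-invariant on the image of $e_n$ in $H_2(X,X')$. This image is zero, since $e_n$ comes from $e_{n+1}$. So there is a lift $s$, and $e_{n+1}-s_*[M]$ lies in the image of the boundary map from $H_3(X,X')$.

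Filter $X\simeq X'_{hG}$ by the bar construction. The first quotient is $X'_+\wedge\Sigma G$, and the later ones are $3$-connected. The image of $H_3(X,X')$ in $H_2(X')$ is therefore that of $\mu_*-\mathrm{pr}_*$ on $H_2(X'\times G)$. It is generated by $\mu_*(H_1(X')\otimes H_1(G))$ and the image of $H_2(G)$. Replacing $s$ by $\mu(s,g)$, for a map $g:(M,\partial M)\to(G,1)$, changes $s_*[M]$ by $\mu_*$ of the two corresponding K\"unneth components of $(s,g)_*[M]$.

If $m\geq4$, there is nothing to correct. If $m=3$, then $H_1(G)=0$, and $g_*[M]$ can be any element of $H_2(G)=A$. Let $m=2$. The map $H_1(G)\to H_1(X')$ vanishes, because $H_1(X')\cong H_1(X)$. Since $H_2(G)$ is generated by Pontryagin products, it too maps to zero. The remaining component is $\pm s_*(g\cap[M])\in H_1(X')\otimes A$, where $g\in H^1(M,\partial M;A)$. It takes every value, by Lefschetz duality and the surjectivity of $s_*$ on $H_1$. In all cases we can correct $s$.
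\end{proof}

The enlargement $W\subset X_1$ in the next proof is a familiar device from the theory of $H\Z$-localization of groups \cite{B77}.

\begin{thm}\label{thm:dim2}
Let $C$ be a connected coalgebra with $H_1(C)$ finitely generated. The counit $\can VC\to C$ is bijective on $H_1$ and surjective on $H_2$. If $C$ has dimension at most two, then $C\simeq\can X$ for a CW complex $X$ of dimension at most two.
\end{thm}

\begin{proof}
A loop in $Y$ whose class vanishes in $H_1(C)$ bounds a surface by Lemma \ref{lem:surface}, so $H_1(Y)\cong H_1(C)$. Applied to the constant loop, the lemma gives, for each class in $H_2(C)$, a class in $H_2(Y)$ with the same image in every $H_2(Z_n)$. Since $H_2(C)\to H_2(Z_n)$ is injective for large $n$, the map $H_2(Y)\to H_2(C)$ is onto.

Choose a wedge of circles $W\to Y$ that is onto on $H_1$. Write each $g\in\pi_1Y$ as $w_g\prod_i[h_i,k_i]$, where $w_g$ is a word in the circles of $W$. Form $X_1$ from $W$ by adding, for each $g$, a circle $y_g$ and a $2$-cell imposing $y_g=w_g\prod_i[y_{h_i},y_{k_i}]$. Then $W\to X_1$ is a homology isomorphism, and $y_g\mapsto g$ defines a map $X_1\to Y$ that is onto on $\pi_1$. By the relative Hurewicz theorem, $\pi_2(Y,X_1)\to H_2(Y,X_1)$ is onto.

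Suppose that $C$ has dimension at most two, and let $Q$ be the cofiber of $\can X_1\to C$. Its only homology group is $H_2(Q)$, an extension of a subgroup of $H_1(W)$ by $H_2(C)$, which is free. By the first part and the four lemma, $H_2(Y,X_1)\to H_2(Q)$ is onto. Lift a basis of $H_2(Q)$ to $\pi_2(Y,X_1)$ and attach the corresponding $2$-cells to $X_1$. We obtain $X\to Y$ such that $\can X\to C$ is a homology isomorphism, hence an equivalence.
\end{proof}

\subsection{A finite coalgebra that cannot be rigidified}

We glue two handlebodies along a map of a surface that is defined only after completion. A triple cup product on the resulting coalgebra will be a prescribed power series, whereas on a space it can only be a series of finite rank.

\begin{notation}
Let $\Lambda=\Ftwo[[x,y]]$, with maximal ideal $\fm$, and let $\Lambda_n=\Lambda/\fm^n$. Put
$$u_1=1+x,\qquad u_2=1+y,\qquad u_3=(u_1u_2)^{-1},$$
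and let $\Lambda_n^i\subset\Lambda_n$ be the subring generated by $u_i$. We say that $f\in\Lambda$ has \emph{finite rank} if there is an integer $d$ such that, for every $n$, the image of $f$ in $\Lambda_n$ is a sum of $d$ products $p_1p_2p_3$ with $p_i\in\Lambda_n^i$.
\end{notation}

\begin{lem}\label{lem:rank}
The series of finite rank form a set of Haar measure zero in $\Lambda$.
\end{lem}

\begin{proof}
The ring $\Lambda_n^i$ is spanned by the elements $(u_i-1)^k$ with $k<n$, so there are at most $2^{3nd}$ sums of $d$ products. Since $\Lambda_n$ has $2^{n(n+1)/2}$ elements, the series satisfying the condition for a given $d$ have measure at most $2^{3nd-n(n+1)/2}$ for every $n$.
\end{proof}

\begin{notation}
Let $F$ be the free group on $t,a,b,c$, with lower central series $F=F_1\supset F_2\supset\cdots$ and completion $\widehat F=\lim F/F_k$. We write $[g,h]=ghg^{-1}h^{-1}$ and $\ad_tg=[t,g]$. Let $\chi:F\to\Z$ be the exponent sum of $t$, and let $N=N_1\supset N_2\supset\cdots$ be the lower central series of its kernel. For $i=1,2,3$, let $\delta_i:F\to\Lambda$ be the crossed homomorphism,
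$$\delta_i(gh)=\delta_i(g)+u_i^{\chi(g)}\delta_i(h),$$
that sends the $i$th of $a,b,c$ to $1$ and the other generators to $0$. Define $\sigma:F\to GL_3(\Lambda)$ by
$$\sigma(t)=\operatorname{diag}(u_1u_2,u_2,1),\quad\sigma(a)=1+E_{12},\quad\sigma(b)=1+E_{23},\quad\sigma(c)=1,$$
and let $\varphi(g)$ be the $(1,3)$ entry of $\sigma(g)$.
\end{notation}

The $(1,2)$ and $(2,3)$ entries of $\sigma(g)$ are $u_2^{\chi(g)}\delta_1(g)$ and $\delta_2(g)$, so
\begin{equation}\label{eq:phi}
\varphi(gh)=\varphi(g)+(u_1u_2)^{\chi(g)}\varphi(h)+\delta_1(g)\,u_2^{\chi(g)}\delta_2(h).
\end{equation}
In other words, $d\varphi=\delta_1\cup\delta_2$. As $\sigma(N)$ is unitriangular, $\varphi$ is additive on $N_2$ and zero on $N_3$. Multiplying matrices gives
\begin{equation}\label{eq:monomial}
\varphi([\ad_t^ia,\ad_t^jb])=x^iy^j.
\end{equation}
If $\mathfrak a$ is the ideal of upper triangular matrices with diagonal entries in $\fm$, then $\sigma(F_k)\subset1+\mathfrak a^k$, and all entries of matrices in $\mathfrak a^k$ lie in $\fm^{k-2}$. Hence $\varphi(F_k)\subset\fm^{k-2}$, the reduction of $\varphi$ modulo $\fm^n$ factors through $F/F_{n+2}$, and $\varphi$ extends continuously to $\widehat F$.

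The equation in the next lemma is the one satisfied by the longitudes of a string link, and solving it degree by degree is standard in that setting \cite{HL}.

\begin{lem}\label{lem:longitudes}
For every $f\in\Lambda$ there are elements $\lambda_t$ in the closure of $N_3$ and $\lambda_a,\lambda_b,\lambda_c$ in the closure of $N_2$ in $\widehat F$ such that
$$[t,\lambda_t][a,\lambda_a][b,\lambda_b][c,\lambda_c]=1\qquad\text{and}\qquad\varphi(\lambda_c)=f.$$
\end{lem}

\begin{proof}
The Lie ring $\fL=\bigoplus F_k/F_{k+1}$ is free on $t,a,b,c$ \cite[Chapter 5]{MKS}. Grade it also by \emph{weight}, the number of letters other than $t$. The image of $F_k\cap N_w$ in $\fL_k$ is exactly the part of weight at least $w$. Indeed, Lie monomials of weight at least $w$ lift to commutators in $N_w$. Conversely, the Magnus expansion takes $N_w$ into $1+J^w$, where $J$ is the closed ideal generated by the variables corresponding to $a,b,c$.

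For $\lambda=(\lambda_t,\lambda_a,\lambda_b,\lambda_c)\in N_3\times N_2\times N_2\times N_2$, let $\omega(\lambda)\in N_3$ be the product of commutators in the statement. Suppose that, for some $k\geq2$,
\begin{equation}\label{eq:stage}
\omega(\lambda)\in F_{k+1},\qquad\varphi(\lambda_c)\equiv f\pmod{\fm^{k-2}}.
\end{equation}
This holds for $k=2$ and the trivial quadruple. We achieve \eqref{eq:stage} for $k+1$ by multiplying each $\lambda_g$ by an element of $F_k$. The lemma then follows by passing to the limit.

Multiplying each $\lambda_g$ by an element of $F_k$ with class $\ell_g\in\fL_k$ adds $\sum_g[g,\ell_g]$ to the class of $\omega(\lambda)$ in $\fL_{k+1}$. We may use any $\ell_t$ of weight at least $3$ and any $\ell_a,\ell_b,\ell_c$ of weight at least $2$. Now $\fL_{k+1}=\sum_g[g,\fL_k]$, and the class of $\omega(\lambda)$ has weight at least $3$. We can therefore arrange that $\omega(\lambda)\in F_{k+2}$, and the congruence modulo $\fm^{k-2}$ is unaffected.

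Next let $i+j=k-2$, and put $\alpha=\ad_t^ia$ and $\beta=\ad_t^jb$ in $\fL$. The Jacobi identity gives
$$[c,[\alpha,\beta]]=[\alpha,[c,\beta]]-[\beta,[c,\alpha]],\qquad[\ad_t\xi,\zeta]=[t,[\xi,\zeta]]-[\xi,\ad_t\zeta].$$
Using the second formula to remove all powers of $\ad_t$ from the left-hand entries $\alpha$ and $\beta$ in the first, we find $\ell_t,\ell_a,\ell_b\in\fL_k$, of weights $3,2,2$, with
$$[t,\ell_t]+[a,\ell_a]+[b,\ell_b]+[c,[\alpha,\beta]]=0.$$
By \eqref{eq:monomial}, we can thus add $x^iy^j$ to $\varphi(\lambda_c)$ while keeping $\omega(\lambda)\in F_{k+2}$. Doing so for suitable pairs $(i,j)$ gives $\varphi(\lambda_c)\equiv f\pmod{\fm^{k-1}}$.
\end{proof}

Fix $f$ and such elements $\lambda_g$. Let $M$ be the closed oriented surface of genus four, with
$$\pi=\pi_1M=\langle\alpha_g,\beta_g\ (g=t,a,b,c)\mid[\alpha_t,\beta_t][\alpha_a,\beta_a][\alpha_b,\beta_b][\alpha_c,\beta_c]\rangle.$$
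Define $i:\pi\to F$ and $j:\pi\to\widehat F$ by
$$i(\alpha_g)=j(\alpha_g)=g,\qquad i(\beta_g)=1,\qquad j(\beta_g)=\lambda_g.$$
By Corollary \ref{cor:unit} and Theorem \ref{thm:free}, $V\can BF\simeq B\widehat F$. So $j$ is adjoint to a coalgebra map $j':\can M\to\can BF$. Let $C_f$ be the pushout of
$$\can BF\xleftarrow{\ \can Bi\ }\can M\xrightarrow{\ j'\ }\can BF.$$
The two maps agree on $H_1$ and are onto there. By the Mayer--Vietoris sequence, $C_f$ is connected, its homology is $\Z^4,\Z^4,\Z$ in degrees $1,2,3$, and its higher homology vanishes. Let $e\in H_3(C_f)$ be the generator with boundary $[M]$.

Let $G_n=(\Lambda_n^1\times\Lambda_n^2\times\Lambda_n^3)\rtimes\Z$, where the generator of $\Z$ acts by $(u_1,u_2,u_3)$. This group is nilpotent of class at most $n$. The map $q=(\delta_1,\delta_2,\delta_3,\chi):F\to G_n$ is a homomorphism that kills $N_2$, and we use the same letters for the coordinates on $G_n$. Since $u_1u_2u_3=1$, the cup product
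\begin{equation}\label{eq:theta}
\theta_n=\delta_1\cup\delta_2\cup\delta_3,\qquad\theta_n(g,h,k)=\delta_1(g)\cdot u_2^{\chi(g)}\delta_2(h)\cdot u_3^{\chi(gh)}\delta_3(k),
\end{equation}
is a $3$-cocycle on $G_n$ with constant coefficients $\Lambda_n$.

\begin{lem}\label{lem:evaluate}
For every $n$ there is a coalgebra map $C_f\to\can BG_n$ such that the value of $\theta_n$ on the image of $e$ is $f$ modulo $\fm^n$.
\end{lem}

\begin{proof}
Put $\Gamma=F/F_{n+2}$, and let $P$ be the homotopy pushout of the maps $BF\leftarrow M\to B\Gamma$ induced by $i$ and $j$. The projection $BF\to B\Gamma$ induces a map $C_f\to\can P$, which takes $e$ to a class with Mayer--Vietoris boundary $[M]$. The homomorphism $q$ factors through $\Gamma$, and $qi=qj$. We thus obtain a map $P\to BG_n$, and we take the composite $C_f\to\can P\to\can BG_n$.

A cochain on $P$ is a triple consisting of cochains on $F$ and $\Gamma$ and a cochain of one degree less on $\pi$. The pullback of $\theta_n$ is $(q^*\theta_n,q^*\theta_n,0)$. By \eqref{eq:phi}, $q^*\theta_n=d(\varphi\cup\delta_3)$ on both $F$ and $\Gamma$. The pullback is therefore cohomologous to $(0,0,\kappa\cup\delta_3)$, where $\kappa=j^*\varphi-i^*\varphi$. Signs play no role in characteristic two. So the value we want is $\langle\kappa\cup\delta_3,[M]\rangle$.

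Here $\kappa$ and $\delta_3$ are crossed homomorphisms on $\pi$, and $\pi$ acts on their coefficients through $\chi$, which is zero on all generators except $\alpha_t$. We have
$$\kappa(\alpha_g)=0,\qquad\kappa(\beta_g)=\varphi(\lambda_g),\qquad\kappa(\beta_t)=0,$$
while $\delta_3$ is $1$ on $\alpha_c$ and $0$ on the other generators. Regard $\kappa$ and $\delta_3$ as homomorphisms to the appropriate semidirect products $\Lambda_n\rtimes\Z$. Both send $\beta_t$ to the identity, and both send the other three pairs $\alpha_g,\beta_g$ into the abelian group $\Lambda_n$. They are therefore pulled back along the pinch map from $M$ to a wedge of four tori. On three of these tori $\delta_3$ vanishes. On the fourth the coefficients are constant, and the cup product evaluates to
$$\kappa(\alpha_c)\delta_3(\beta_c)-\kappa(\beta_c)\delta_3(\alpha_c)=\varphi(\lambda_c)=f.\qedhere$$
\end{proof}

\begin{thm}\label{thm:dim3}
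Let $L$ be $\tilZ$, $\Sigma^\infty$, or $\Sigma^r$ with $r\geq1$. For almost every $f\in\Lambda$, the counit $\can VC_f\to C_f$ is not surjective on $H_3$. In particular, there is a connected coalgebra of dimension three, with finitely generated free homology, that cannot be rigidified.
\end{thm}

\begin{proof}
Suppose that $e$ is the image of a class in $H_3(VC_f)$. Model $VC_f$ by a simplicial set, and represent the reduction of this class modulo $2$ by a sum of $d$ simplices. Since $BG_n\in\Nil$, Proposition \ref{prop:ff} shows that the composite
$$\can VC_f\to C_f\to\can BG_n$$
is induced by a map of spaces, which we represent by a simplicial map from $VC_f$ to the nerve of $G_n$. By Lemma \ref{lem:evaluate}, the image of $f$ in $\Lambda_n$ is then a sum of $d$ values of $\theta_n$. By \eqref{eq:theta}, each value is a product $p_1p_2p_3$ with $p_i\in\Lambda_n^i$. As $d$ does not depend on $n$, the series $f$ has finite rank. Now apply Lemma \ref{lem:rank}.
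\end{proof}

\subsection{Infinitely generated first homology}

With infinitely many generators, a cup product with two factors suffices.

\begin{thm}\label{thm:infinite}
For each $L$ there is a connected coalgebra $D$ of dimension two, with $H_1(D)$ free of countable rank and $H_2(D)=\Z$, whose counit is not surjective on $H_2$. In particular, $D$ cannot be rigidified.
\end{thm}

\begin{proof}
Now let $F$ be free on $t$ and on elements $a_{k,l},b_{k,l}$ for $1\leq l\leq k$, and put
$$\lambda=\prod_{k\geq1}\prod_{l=1}^k[\ad_t^ka_{k,l},b_{k,l}]\in\widehat F.$$
Let $D$ be the cofiber of the map $\can S^1\to\can BF$ adjoint to $\lambda$. It has the stated homology. Let $e\in H_2(D)$ be the class of the $2$-cell.

Fix $k$, and put $A=\Ftwo[x]/(x^{k+1})$ and $u=1+x$. Let $G=(A^k\times A^k)\rtimes\Z$, where the generator of $\Z$ acts by $(u,u^{-1})$, and denote the coordinates on $G$ by $\delta_1,\delta_2,\chi$. The formula
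$$\theta(g,h)=\delta_1(g)\,\big(u^{-\chi(g)}\delta_2(h)\big)^{T}$$
defines a $2$-cocycle with constant coefficients in the $k\times k$ matrices over $A$. Let $\widetilde G$ be the corresponding central extension, a nilpotent group.

Define $F\to\widetilde G$ by sending $t$ to a lift of the generator of $\Z$, sending $a_{k,l}$ and $b_{k,l}$ to lifts of the $l$th basis vectors of the two copies of $A^k$, and sending the other generators to $1$. Then $[\ad_t^ka_{k,l},b_{k,l}]$ maps to the central element $x^kE_{ll}$, so $\lambda$ maps to $x^kI$. We obtain maps
$$D\to\can(B\widetilde G\cup_\lambda e^2)\to\can BG.$$
On $\widetilde G$, the cocycle $\theta$ is the coboundary of the central coordinate. Its value on the image of $e$ is therefore $x^kI$.

Suppose that $e$ comes from a class in $H_2(VD)$, represented modulo $2$ by $d$ simplices. As in the proof of Theorem \ref{thm:dim3}, $x^kI$ is a sum of $d$ values of $\theta$, each the product of a column and a row. Hence $x^kA^k$ lies in an $A$-module generated by $d$ elements. Such a module is a sum of at most $d$ cyclic modules, so its elements killed by $x$ form a vector space of dimension at most $d$. Thus $k\leq d$ for all $k$, which is absurd.
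\end{proof}

\begin{rem}
The range in Theorem \ref{thm:dim2} is sharp for injectivity too: the counit at $\can(S^1\vee S^1)$ is not injective on $H_2$, by Theorem \ref{thm:free}. Our counterexamples concern the coalgebra structure. We do not decide whether the \emph{underlying object} of every coalgebra lies in the essential image of $L$.
\end{rem}

\appendix
\counterwithin{thm}{section}

\section{Homotopy coalgebras over a comonad}\label{app:coalg}

We use the duals of the results of \cite[Section 4.7]{HA}. An adjunction $L:\sS\rightleftarrows\sD:R$ determines a comonad $K=LR$, an $\infty$-category $\coalg$ of coalgebras, and a lift $\can$ of $L$ along the forgetful functor $U:\coalg\to\sD$. The functor $U$ is conservative, and it creates colimits and the limits of $U$-split cosimplicial objects. Its right adjoint is the cofree functor $F_K\simeq\can R$.

Every coalgebra $C$ is naturally the limit of its $U$-split cobar resolution $F_KK^\bullet UC$. Consequently
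$$\Map(C',C)\simeq\Tot\Map_\sD(UC',K^\bullet UC),$$
which is the formula used to define mapping spaces in \cite{AC,BH1,BH2,BH3}, and $\can$ has the right adjoint $VC=\Tot RK^\bullet UC$.

\begin{lem}\label{lem:limits}
Let $(C_i)$ be a diagram of coalgebras such that $K$ preserves the limit of $(K^nUC_i)$ for every $n\geq0$. Then $\lim C_i$ exists and is preserved by $U$.
\end{lem}

\begin{proof}
The cosimplicial coalgebra $\lim_iF_KK^\bullet UC_i$ exists because $F_K$ preserves limits. By hypothesis, its underlying cosimplicial object is $\lim_iK^{\bullet+1}UC_i$, which is split with limit $\lim_iUC_i$. Its totalization therefore exists and has underlying object $\lim_iUC_i$. Interchanging limits identifies this totalization with $\lim_iC_i$.
\end{proof}

\section{Cubes, towers and completion}\label{app:tech}

A cube is \emph{$k$-cartesian} if the map from its initial vertex to the limit of the rest is $k$-connected, and \emph{$k$-cocartesian} if the map from the colimit of the rest to its final vertex is $k$-connected. The partial totalization $\Tot_s$ of a cosimplicial object is the limit of its restriction to the nonempty subsets of $[s]$ \cite[Theorem 6.7]{Sinha}.

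\begin{thm}[{\cite[Theorems 2.5 and 2.6]{Goodwillie}}]\label{thm:BM}
Let $\cX$ be an $n$-cube of spaces, and let $k(1)\leq\dots\leq k(n)$. Let $\mu$ be the minimum of $\sum_ik(d_i)$ over all partitions $n=\sum_id_i$ into positive integers.
\begin{enumerate}
\item If each $d$-dimensional face is $k(d)$-cocartesian for $1\leq d\leq n$, then $\cX$ is $(1-n+\mu)$-cartesian.
\item If each $d$-dimensional face is $k(d)$-cartesian for $1\leq d\leq n$, then $\cX$ is $(n-1+\mu)$-cocartesian.
\end{enumerate}
\end{thm}

A tower of sets or groups is \emph{pro-constant} if it is pro-isomorphic to a constant tower. A pro-constant tower of groups is pro-isomorphic to its limit and has trivial $\lim^1$. Pro-constant towers of abelian groups are closed under kernels, cokernels and extensions. The next lemma is standard.

\begin{lem}\label{lem:pro}
Let $\{Y_n\}$ be a tower of connected pointed spaces, of connective spectra, or of connective chain complexes.
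\begin{enumerate}
\item If its homotopy groups are pro-constant, then $\tau_{\leq k}\lim Y_n\to\{\tau_{\leq k}Y_n\}$ is an isomorphism in the pro-homotopy category for every $k$.
\item If its homology groups are pro-constant, and the $Y_n$ are simply connected in the case of spaces, then its homotopy groups are pro-constant.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the map is a pro-isomorphism on homotopy groups by the Milnor sequence. For spaces the claim is then \cite[Corollary 4.4]{AM}, and the stable case follows by the same induction on $k$. For (2), suppose that the homotopy groups below degree $k$ are pro-constant. By (1), so is the homology of $\{\tau_{<k}Y_n\}$. The relative Hurewicz theorem gives $\pi_kY_n\cong H_{k+1}(\tau_{<k}Y_n,Y_n)$, which is pro-constant by the long exact sequence.
\end{proof}

\begin{thm}[{\cite[IV.5.3]{BK}, \cite[Proposition 4.4]{B77}}]\label{thm:free}
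If $F$ is a free group, then the maps $\Z_\infty BF\to\Z_\infty B(F/F_k)\simeq B(F/F_k)$ induce an equivalence $\Z_\infty BF\simeq B\widehat F$. If $F$ has rank two, then $H_2(B\widehat F)\neq0$.
\end{thm}

\end{document}
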